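\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of the Morrison--Scott theorem\\ on induced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Morrison and Scott that
identifies, for large $n$, the unique $n$-vertex graph with the most induced
cycles. The main tool is an entropy estimate for a single random induced path.
The proof applies to every $n\ge 10^{13}$.
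\end{abstract}

\section{Introduction}

How many induced cycles can an $n$-vertex graph have? If the length of the
cycles is prescribed, this is the inducibility problem of Pippenger and
Golumbic~\cite{PG}; see~\cite{BHLP} for pentagons, \cite{KNV} for a general
bound, and the recent preprints~\cite{LC,LPC} for long cycles.

Here we count cycles of all lengths together, and write $m(n)$ for the largest
possible total. Chv\'atal and Tuza asked for the value of $m(n)$ in the 1980s,
and an unpublished argument of Robson gave $m(n)\le 3^{(1+o(1))n/3}$
(see~\cite{MS} for the history). Morrison and Scott~\cite{MS} found the exact
answer for large $n$. Our purpose is to give a simpler proof of their theorem.

We first describe the extremal graphs. A graph is a \emph{cyclic braid} if its
vertices can be partitioned into non-empty \emph{clusters} $B_1,\dots,B_k$,
with $k\ge3$, so that
\begin{equation}\label{braid}
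N(v)\setminus B_i=B_{i-1}\cup B_{i+1}\quad\text{for all }v\in B_i
\end{equation}
holds for every $i$, reading subscripts modulo $k$. It is \emph{empty} if no
edge lies inside a cluster. For $n\ge8$, let $H_n$ be the empty cyclic braid on
$n$ vertices whose clusters have size three, apart from one of size four if
$n\equiv1\pmod 3$ and one of size two if $n\equiv2\pmod 3$.

\begin{thm}[Morrison and Scott~\cite{MS}]\label{main}
If $n$ is sufficiently large, then an $n$-vertex graph has $m(n)$ induced
cycles if and only if it is isomorphic to $H_n$.
\end{thm}

Counting the induced cycles of $H_n$ gives the value of $m(n)$.

\begin{cor}[\cite{MS}]\label{value}
If $n$ is sufficiently large, then
\[
m(n)=\begin{cases}
3^{n/3}+12n & \text{if } n\equiv0\pmod 3,\\
4\cdot3^{(n-4)/3}+12n+51 & \text{if } n\equiv1\pmod 3,\\
2\cdot3^{(n-2)/3}+12n-36 & \text{if } n\equiv2\pmod 3.
\end{cases}
\]
\end{cor}

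We keep the outline of~\cite{MS}: bound the degrees by duplicating a vertex,
find a stretch of the graph that looks like $H_n$, and cut the graph open there
to obtain a problem about induced paths. The last two steps are where the proof
becomes simpler.

To find the stretch, Morrison and Scott define a two-player game around each
vertex, determine the local structure at the vertices where one player wins,
and bound the number of other vertices with an algorithm that runs many
strategies at once. We replace all of this with one entropy inequality and
linearity of expectation. What remains of the game is the idea of steering a
path towards or away from a given vertex (Claim~\ref{steer}), which we adapt
from the proof of~\cite[Lemma~3.5]{MS}. Entropy has been used before to count
induced paths and cycles of fixed length, by Wang, Zhao and Lu~\cite{WZL} and
in~\cite{LPC}. The latter is closest in method, since it also uses entropy to
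control the edges between the layers of a random induced path.

For the path problem, we refine the greedy choice and backward induction
of~\cite[Theorem~2.1]{MS} to show that any graph within a factor $31/32$ of the
maximum already has the extremal structure. A stretch of nine clusters is then
enough, and there is no need to contract the graph to one of bounded order, as
is done in~\cite{MS}.

Section~\ref{paths} contains the two results on paths, and
Section~\ref{cycles} deduces Theorem~\ref{main} from them.
Section~\ref{end} discusses how large $n$ must be. We assume no result from the
papers cited above.

\section{Induced paths with fixed ends}\label{paths}

For distinct vertices $x,y$ of a graph $F$, let $p(F;x,y)$ count the induced
$x$--$y$ paths. A \emph{braid} in $F$ is a sequence $(B_0,\dots,B_{k+1})$ of
disjoint non-empty vertex sets, again called clusters, that satisfies
\eqref{braid} for $1\le i\le k$. We write $N[X]$ for the set of vertices that
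lie in $X$ or have a neighbour in $X$.

Put $\lambda:=3^{1/3}$. Let $g(t)$ be the largest product of positive integers
with sum $t$, where $g(0)=1$. Call a partition of the integer $t$
\emph{optimal} if its parts have product $g(t)$. We will prove two theorems.
The first gives exact structure when the number of paths is close to the
maximum, and the second gives local structure when it is within any constant
factor.

\begin{thm}\label{gap}
Let $F$ have $t+2\ge4$ vertices, and suppose that
$p(F;x,y)>\frac{31}{32}g(t)$. Then $V(F)$ is the union of a braid
$(\{x\},A_1,\dots,A_k,\{y\})$ in which $|A_1|,\dots,|A_k|$ is an optimal
partition of $t$.
\end{thm}

\begin{thm}\label{nine}
Fix $\Delta$ and $c>0$, and let $n$ be sufficiently large. If $F$ has $n$
vertices and maximum degree at most $\Delta$, and $p(F;x,y)\ge c\lambda^n$,
then $F$ contains a braid with nine clusters, each of size three.
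\end{thm}

We start with a standard fact about $g$.

\begin{prop}\label{parts}
For $t\ge2$, the optimal partitions of $t$ are those whose parts all equal $3$,
except possibly for one $2$, two $2$s, or one $4$. Every other partition of $t$
has product at most $\frac89g(t)$.
\end{prop}

\begin{proof}
Each of the replacements
\begin{gather*}
(d)\to(3,d-3)\ \text{ for }d\ge5,\qquad (1,d)\to(d+1)\ \text{ for }d\le4,\\
(2,2,2)\to(3,3),\qquad (2,4)\to(3,3),\qquad (4,4)\to(2,3,3)
\end{gather*}
preserves the sum and multiplies the product by at least $9/8$. The partitions
that admit no replacement are the listed ones, and for a given $t$ these all
have the same product.
\end{proof}

In particular, $g(t+3)=3g(t)$ and $0.9\lambda^t\le g(t)\le\lambda^t$ for
$t\ge2$. Both theorems are proved by revealing a path one vertex at a time and
recording the options at each step.

\begin{defn}
Let $P=x_0x_1\dots x_{k+1}$ be an induced path from $x_0=x$ to $x_{k+1}=y$. The
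\emph{layers} of $P$ are the sets $A_0:=\{x\}$ and
\[
A_i:=N(x_{i-1})\setminus(A_0\cup\dots\cup A_{i-1})\qquad(1\le i\le k).
\]
Let $R$ be the set of vertices that lie in no layer.
\end{defn}

The layers are disjoint, and $A_0\cup\dots\cup A_i=N[\{x_0,\dots,x_{i-1}\}]$
for $1\le i\le k$. As $P$ is induced, $x_i\in A_i$ for $i\le k$, and $y\in R$.
The initial segment $x_0\dots x_{i-1}$ determines whether $i=k+1$, since this
happens exactly when $x_{i-1}$ is adjacent to $y$. If $i\le k$, it also
determines $A_i$.

The following bound is well known; see Telle and Villanger~\cite{TV}
and~\cite[Corollary~2.2]{MS}. We will reuse its proof.

\begin{lem}\label{bound}
If $F$ has $t+2$ vertices, then $p(F;x,y)\le g(t)\le\lambda^t$.
\end{lem}

\begin{proof}
We may assume that $p(F;x,y)>0$. Build an induced $x$--$y$ path $P$ greedily,
choosing each $x_i$ to maximise the number $p_i$ of induced $x$--$y$ paths that
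begin with $x_0\dots x_i$. Then
\begin{equation}\label{greedy}
p_0=p(F;x,y),\qquad p_{i-1}\le|A_i|\,p_i\quad(1\le i\le k),\qquad p_k=1.
\end{equation}
Since $|A_1|+\dots+|A_k|\le t$, we obtain $p_0\le|A_1|\cdots|A_k|\le g(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Take the greedy path from the proof of Lemma~\ref{bound}, and extend
$|A_1|,\dots,|A_k|$ to a partition of $t$ by adding parts equal to $1$. The
product exceeds $\frac89g(t)$, so Proposition~\ref{parts} shows that this
partition is optimal and that no parts were added. Thus $R=\{y\}$, and
$2\le|A_i|\le4$ for $1\le i\le k$. Regard $A_{k+1}:=\{y\}$ as one more layer.

We have $N(x)=A_1$. So it suffices to show that, for $1\le i\le k$, the
neighbours of each $a\in A_i$ in later layers are exactly the vertices of
$A_{i+1}$. Suppose that this fails for some $a\in A_i$, with $i$ as large as
possible. Then vertices from two different layers among $A_{i+1},\dots,A_{k+1}$
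are adjacent if and only if their layers are consecutive. A \emph{transversal}
is a path that takes one vertex from each of these layers, in order. There are
$q:=|A_{i+1}|\cdots|A_{k+1}|$ transversals.

Let $\mathcal Q$ be the set of induced $a$--$y$ paths $Q$ for which $Q-a$ lies
in $A_{i+1}\cup\dots\cup A_{k+1}$. If the second vertex of $Q\in\mathcal Q$ is
in $A_j$, then $Q$ meets every layer after $A_j$. Its first two vertices and
one of its vertices from each of these layers already form an $a$--$y$ path,
which must be the whole of $Q$. So $Q-a$ is a final segment of a transversal.
Moreover, each transversal arises in this way from at most one $Q$, because
$Q-a$ must start at the last neighbour of $a$ on the transversal.

Say that $q_1$ members of $\mathcal Q$ meet $A_{i+1}$ and $q_2$ do not. Each
path of the second kind accounts for at least two transversals, so
$q_1+2q_2\le q$. By the choice of $a$, there is a vertex $w$ that is either a
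non-neighbour of $a$ in $A_{i+1}$ or a neighbour of $a$ in a layer after
$A_{i+1}$. At least $q/4$ transversals contain $w$, but no path of the first
kind does, so $q_1\le3q/4$. Adding the two inequalities gives
$|\mathcal Q|\le7q/8$.

Hence at most $7q/8$ induced $x$--$y$ paths begin with $x_0\dots x_{i-1}a$. For
each other vertex of $A_i$ the corresponding number is at most $p_i\le q$.
Therefore
\[
p_{i-1}\le\bigl(|A_i|-\tfrac18\bigr)q\le\tfrac{31}{32}|A_i|\,q,
\]
and \eqref{greedy} gives $p(F;x,y)\le\frac{31}{32}g(t)$, a contradiction.
\end{proof}

For the second theorem, we choose the path at random instead of greedily.

\begin{proof}[Proof of Theorem~\ref{nine}]
Let $P=x_0\dots x_{k+1}$ be a uniformly random induced $x$--$y$ path. Implicit
constants will depend only on $\Delta$ and $c$. By \emph{step $i$} we mean the
move from $x_{i-1}$ to $x_i$; it \emph{starts} at $x_{i-1}$. Call step $i$
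\emph{fair} if $i\le k$, $|A_i|=3$, and, given $x_0,\dots,x_{i-1}$, each vertex
of $A_i$ has probability at least $1/4$ of being $x_i$. Whether step $i$ is
fair is determined by $x_0,\dots,x_{i-1}$. Let $Y$ be the number of unfair
steps, including step $k+1$.

For $1\le i\le k$, let $h_i$ be the entropy, in base $\lambda$, of the
distribution of $x_i$ given the observed values of $x_0,\dots,x_{i-1}$. Then
$h_i\le\log_\lambda|A_i|\le|A_i|$. If step $i$ is unfair, then
$h_i\le|A_i|-\frac1{25}$. Indeed, $\log_\lambda d<d-0.1$ for every positive
integer $d\ne3$. A distribution on three points that gives one of them
probability below $1/4$ has entropy at most that of
$(\frac14,\frac38,\frac38)$, which is less than $2.96$. By the chain rule,
\[
n+\log_\lambda c\le\log_\lambda p(F;x,y)=\E\sum_{i=1}^kh_i
\le\E\Bigl(n-1-|R|-\frac{Y-1}{25}\Bigr),
\]
and so
\begin{equation}\label{entropy}
\E\bigl(|R|+Y\bigr)\le25\log_\lambda(1/c).
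\end{equation}

Say that a layer $A_i$ \emph{splits} a vertex $z\notin A_0\cup\dots\cup A_i$ if
$z$ has both a neighbour and a non-neighbour in $A_i$, and that $z$ is
\emph{split} if some layer splits it. Let $E_z$ be the event that $z\in R$ or
some unfair step starts within distance two of $z$.

\begin{claim}\label{steer}
Every vertex $z$ satisfies $\Prob(z\text{ is split})\le4^7\,\Prob(E_z)$.
\end{claim}

\begin{proof}
Condition on an initial segment $x_0\dots x_{i-1}$ for which $A_i$ is the first
layer to split $z$. It is enough to show that $E_z$ now has probability at
least $4^{-7}$. Let $r$ be the number of neighbours of $z$ outside
$A_0\cup\dots\cup A_i$. As the rest of $P$ is revealed, we make the following
requests.
\begin{itemize}
\item If $r\ge6$, we request that $x_i$ be a neighbour of $z$ and, if
$z\in A_{i+1}$, that $x_{i+1}=z$.
\item If $r\le5$, we request that $x_j$ be a non-neighbour of $z$ whenever
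$A_j$ splits $z$, and that $x_j=z$ if $z\in A_j$.
\end{itemize}
There are at most seven requests, since in the second case each layer after
$A_i$ that splits $z$ contains one of the $r$ neighbours. Each request depends
only on the vertices already revealed, and is met by some vertex of the current
layer. At a fair step it is therefore granted with conditional probability at
least $1/4$. So, with probability at least $4^{-7}$, every request made at a
fair step is granted. We show that $E_z$ then holds.

Suppose not. Then $z$ lies in a layer, and every step that starts within
distance two of $z$ is fair. Requests are made only at such steps, so they are
all granted, and in both cases $z=x_j$ for some $j>i$. Steps $j-1$, $j$ and
$j+1$ are fair, so $|A_{j-1}|=|A_j|=|A_{j+1}|=3$.

If $r\ge6$, then $j=i+1$. The $r$ neighbours lie in
$(A_j\setminus\{z\})\cup A_{j+1}$, which has only five vertices, a
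contradiction. If $r\le5$, then $A_{j-1}$ does not split $z$, because $x_{j-1}$
is a neighbour of $z$. Hence $j-1>i$, and $z$ is adjacent to all six vertices
of $A_{j-1}\cup A_{j+1}$. This is again a contradiction.
\end{proof}

At most $\Delta^2+1$ vertices lie within distance two of a given vertex. So, by
Claim~\ref{steer} and \eqref{entropy}, the expected number of split vertices is
at most
\begin{equation}\label{split}
4^7\sum_z\Prob(E_z)\le4^7\,\E\bigl(|R|+(\Delta^2+1)Y\bigr)=O(1).
\end{equation}
Let $X$ consist of $R$, the split vertices, and the vertices in layers whose
size is not three. Such layers contain at most $1+\Delta Y$ vertices in total,
so $\E|X|=O(1)$. Fix a path $P$ with $|X|=O(1)$. It has at least $(n-|X|)/3$
layers, of which at most $(\Delta+1)|X|$ meet $N[X]$. As $n$ is large, some
nine consecutive layers avoid $N[X]$. They all have size three, and we check
that they form a braid.

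Any vertex $w\notin X$ lies in a layer $A_j$ with $j\ge1$. It is adjacent to
$x_{j-1}$ and to none of $x_0,\dots,x_{j-2}$. Since $w$ is not split, its
neighbours in earlier layers are exactly the vertices of $A_{j-1}$. This
applies to every vertex of the nine layers and to every neighbour of such a
vertex, so the middle seven layers satisfy \eqref{braid}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{cycles}

Write $f(F)$ for the number of induced cycles of a graph $F$, and $f_v(F)$ for
the number that contain $v$. Throughout this section $n$ is large and $G$ is an
$n$-vertex graph with $f(G)=m(n)$. Any choice of one vertex from each cluster
of $H_n$ induces a cycle, so
\begin{equation}\label{lower}
f(G)\ge g(n)\ge0.9\lambda^n.
\end{equation}
The first two lemmas prepare $G$ for Theorem~\ref{nine}. They are versions
of~\cite[Lemmas~3.1--3.3]{MS}.

\begin{lem}\label{crude}
Let $F$ be a graph on $s$ vertices. Then $f_v(F)\le\binom d2\lambda^{s-d-1}$
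for each vertex $v$ of degree $d$, and $f(F)\le4\lambda^s$.
\end{lem}

\begin{proof}
An induced cycle through $v$ consists of $v$ and an induced path that joins two
neighbours of $v$ and otherwise avoids $N[\{v\}]$. So the first bound follows
from Lemma~\ref{bound}. The quantity $\binom d2\lambda^{-d-1}$ increases up to
$d=6$, where it is less than $1.2$, and then decreases. Deleting the vertices
one at a time gives $f(F)\le1.2(\lambda^s+\lambda^{s-1}+\cdots)<4\lambda^s$.
\end{proof}

\begin{lem}\label{degree}
Every vertex $v$ of $G$ has $f_v(G)\ge\lambda^n/27$ and degree at most $23$.
\end{lem}

\begin{proof}
Deleting any six vertices leaves at most $\frac49\lambda^n$ induced cycles. By
\eqref{lower}, some vertex $u$ therefore has $f_u(G)\ge\frac2{27}\lambda^n$.
Given $v\ne u$, delete $v$ and then add a new vertex with the same neighbours
as $u$. This destroys $f_v(G)$ induced cycles and creates at least
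$f_u(G)-f_v(G)$. As $G$ is extremal, $f_v(G)\ge f_u(G)/2\ge\lambda^n/27$.
Finally, $\binom d2\lambda^{-d-1}<1/27$ for $d\ge24$, so Lemma~\ref{crude}
gives the degree bound.
\end{proof}

Call an induced cycle \emph{long} if it has at least five vertices. Long cycles
cannot turn back inside a braid.

\begin{lem}\label{through}
Let $B_{i-1},B_i,B_{i+1}$ be consecutive clusters of a braid or cyclic braid,
each having at most four vertices and satisfying \eqref{braid}. A long cycle
$C$ that meets $B_i$ has exactly one vertex in each of the three clusters.
\end{lem}

\begin{proof}
Suppose that $C$ has two vertices in one of these clusters, say $B$. As
$|B|\le4$, the cycle has an edge $uw$ with $u\in B$ and $w\notin B$. Now $w$ is
adjacent to all of $B$, so $C$ has exactly two vertices $u,u'$ in $B$, and they
are not adjacent. Both neighbours of $u$ on $C$ thus lie outside $B$ and are
adjacent to $u'$, which forces $C$ to have length four. So $C$ has at most one
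vertex in each of the three clusters. The two neighbours on $C$ of its vertex
in $B_i$ must then lie one in $B_{i-1}$ and one in $B_{i+1}$.
\end{proof}

We can now combine the two theorems of Section~\ref{paths}.

\begin{lem}\label{cyclic}
$G$ is a cyclic braid whose cluster sizes form an optimal partition of $n$.
\end{lem}

\begin{proof}
Fix any vertex of $G$. By Lemma~\ref{degree}, some two of its neighbours are
joined by at least $c\lambda^n$ induced paths, where
$1/c=27\binom{23}2=6831$. So Theorem~\ref{nine} gives a braid
$(B_0,\dots,B_8)$ in $G$ whose clusters have size three.

By Lemma~\ref{crude}, at most $4\lambda^{n-15}<g(n)/50$ induced cycles avoid
$B_2\cup\dots\cup B_6$. At most $n^4$ induced cycles are not long. Hence, by
\eqref{lower}, more than $\frac{31}{32}g(n)$ long cycles meet
$B_2\cup\dots\cup B_6$. Repeated use of Lemma~\ref{through} shows that each of
them has exactly one vertex in each of $B_3$, $B_4$ and $B_5$.

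Form $F$ from $G-B_4$ by adding a vertex $x$ with neighbourhood $B_5$ and a
vertex $y$ with neighbourhood $B_3$. Each of these cycles becomes an induced
$x$--$y$ path when its vertex in $B_4$ is replaced by $x$ and $y$, and at most
three cycles give the same path. Thus
\[
p(F;x,y)>\tfrac13\cdot\tfrac{31}{32}g(n)=\tfrac{31}{32}g(n-3).
\]
By Theorem~\ref{gap}, $V(F)$ is the union of a braid
$(\{x\},A_1,\dots,A_k,\{y\})$ with $|A_1|\cdots|A_k|=g(n-3)$. Necessarily
$A_1=B_5$ and $A_k=B_3$. So $G$ is a cyclic braid with clusters
$B_4,A_1,\dots,A_k$, and their sizes have product $g(n)$.
\end{proof}

From now on, let $B_1,\dots,B_k$ denote the clusters of the cyclic braid $G$,
and put $b_i:=|B_i|$. Then $b_i\in\{2,3,4\}$ and $k\ge5$.

\begin{lem}\label{empty}
The cyclic braid $G$ is empty.
\end{lem}

\begin{proof}
Call an edge \emph{inner} if it lies inside a cluster. We compare the induced
cycles lost and gained when all inner edges are deleted.

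Every lost cycle contains an inner edge. An inner edge $uv$ of $B_i$ lies in
$b_{i-1}+b_{i+1}$ triangles that use a neighbouring cluster. Every other
induced cycle through $uv$ is contained in $B_i$; there are at most two of
these, and each has at least three inner edges. Sharing each lost cycle equally
among its inner edges, we charge $uv$ at most $b_{i-1}+b_{i+1}+\frac23$.

On the other hand, we gain the induced $4$-cycle $uava'$ for every pair
$\{a,a'\}\subseteq B_{i-1}\cup B_{i+1}$. For $b_{i-1}b_{i+1}$ of these cycles,
$uv$ is the only chord in $G$. There are at least two more, and each has at
most two chords. Sharing each gained cycle equally among its chords, we credit
$uv$ with at least $b_{i-1}b_{i+1}+1$.

Since $b_{i-1}b_{i+1}\ge b_{i-1}+b_{i+1}$, every inner edge receives more than
it is charged. As $G$ is extremal, it has no inner edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{value}]
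By Lemma~\ref{through}, the long cycles of $G$ are the $g(n)$ cycles that take
one vertex from each cluster. By Lemma~\ref{empty}, $G$ has no triangles. A
$4$-cycle has either two vertices in each of two consecutive clusters, or two
in one cluster and one in each neighbouring cluster. Hence
\[
f(G)=g(n)+\sum_{i=1}^k\binom{b_i}2\left(\binom{b_{i+1}}2+b_{i-1}b_{i+1}\right).
\]
The same formula holds for $H_n$, where the sum is $12n$, $12n+51$ or $12n-36$
according as $n\equiv0$, $1$ or $2\pmod 3$. By Proposition~\ref{parts}, either
$G$ is isomorphic to $H_n$, or $n\equiv1\pmod3$ and $G$ has two clusters of
size two and all others of size three. In the second case the sum has $(n+2)/3$
terms, each at most $36$, so it is at most $12n+24$. This would give
$f(G)<f(H_n)$, which is impossible.
\end{proof}

\section{Conclusion}\label{end}

The constants in the proof are easy to track. Theorem~\ref{nine} is applied
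with $\Delta=23$ and $c=1/6831$, so the right-hand side of \eqref{entropy} is
less than $603$. With \eqref{split}, this gives $\E|X|<6\cdot10^9$. Nine
consecutive layers avoid $N[X]$ once $(n-|X|)/3\ge9(24|X|+1)$, and the other
steps need far less. So Theorem~\ref{main} holds for all $n\ge10^{13}$. For
comparison, the argument of~\cite{MS} loses in terms of a parameter
$2^{-\Delta^{100}}$. Morrison and Scott expect a much smaller threshold, and
our proof leaves their question open.

\begin{ques}[\cite{MS}]
Does Theorem~\ref{main} hold for every $n\ge30$?
\end{ques}

The paper~\cite{MS} also contains a stability theorem and analogues for odd and
even induced cycles, which we have not treated here.

\end{document}
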